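\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{convention*}{Convention}
\newtheorem{rem}[thm]{Remark}

\title[Indecomposable solutions of size $p^2$: a short proof]{A short proof of the classification of indecomposable involutive solutions to the Yang--Baxter equation of size $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

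\begin{abstract}
Dietzel, Properzi and Trappeniers classified the indecomposable involutive non-degenerate set-theoretical solutions to the Yang--Baxter equation whose size is the square of a prime. We give a short proof of their theorem, including the isomorphism criteria. All irretractable solutions are obtained by one argument, which studies the fixed points of an abelian normal subgroup of the permutation brace.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} \textit{Yang--Baxter equation, cycle set, permutation brace}

\section*{Introduction}

The Yang--Baxter equation goes back to work of Yang \cite{Yang} and Baxter \cite{Baxter} in mathematical physics. Its combinatorial version, proposed by Drinfeld \cite{Drinfeld}, asks for a set $X$ and a bijection $r\colon X^2\to X^2$ with
\[
(r\times\id_X)(\id_X\times r)(r\times\id_X)=(\id_X\times r)(r\times\id_X)(\id_X\times r).
\]
Such a pair is \emph{involutive} if $r^2=\id$. It is \emph{non-degenerate} if the first component of $r(x,y)$ is a bijective function of $y$ for each $x$, and the second is a bijective function of $x$ for each $y$.

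\begin{convention*}
All solutions below are finite, involutive and non-degenerate. The letter $p$ denotes a prime, and $\Z_p=\Z/p\Z$.
\end{convention*}

By a theorem of Rump \cite{RumpDec}, solutions are equivalent to finite non-degenerate \emph{cycle sets}. These are finite sets $X$ with an operation $\cdot$ for which the maps $\sigma_x\colon y\mapsto x\cdot y$ and the \emph{square map} $\Sq\colon x\mapsto x\cdot x$ are bijective, and
\begin{equation}\tag{C}\label{C}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)\qquad(x,y,z\in X).
\end{equation}
We call them cycle sets for short. The solution belonging to $X$ is $r(x,y)=(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x)$. A cycle set is \emph{indecomposable} if its \emph{permutation group} $\G(X)=\langle\sigma_x\mid x\in X\rangle$ is transitive. It is \emph{irretractable} if the $\sigma_x$ are pairwise distinct, and \emph{retractable} otherwise.

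Etingof, Schedler and Soloviev \cite{ESS} showed that each prime is the size of exactly one indecomposable cycle set. In size $p^2$, the retractable ones fall under the description of multipermutation level $2$ by Jedli\v{c}ka and Pilitowska \cite{JP}, and irretractable examples were built by Ced\'o and Okni\'nski \cite{CO}. Dietzel, Properzi and Trappeniers \cite[Theorem 5.1]{DPT} then found the complete list. To our knowledge theirs is the only proof so far. It deduces the retractable case from \cite{JP}. In the irretractable case it first assumes that $\G(X)$ is a $p$-group, and uses an auxiliary brace and a theorem of Lucchini \cite{Lucchini}. The assumption is then removed by means of a theorem of Castelli and Trappeniers \cite{CT}, deformations of cycle sets, and cabling.

Here we prove the same classification, stated as Theorem~\ref{thm:main}, without any of these tools. Apart from elementary group theory, we need only the three classical facts (F1)--(F3) of Section~\ref{sec:prelim}. One misprint in the statement of \cite[Theorem 5.1]{DPT} has to be corrected; see Remark~\ref{rem:misprint}.

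The retractable case (Section~\ref{sec:ret}) is a direct computation. For the irretractable case (Section~\ref{sec:irr}) we take an abelian normal subgroup $A$ of index $p$ in a Sylow $p$-subgroup $P$ of $\G(X)$, and consider the set $W$ of elements of $P$ fixed by $A$. Commuting elements of a brace satisfy $a*b=b*a$, so a statement about elements fixed by $A$ is also a statement about how these elements act. This symmetry shows that $|W|=p$ and that the $A$-orbits on $X$ are cosets of $W$, whether or not $\G(X)$ is a $p$-group. The multiplication of $X$ can then be read off.

Several ingredients come from earlier work. The subgroup $A$, the description of blocks as cosets, the contradiction obtained from an ideal of order $p$, and the final choice of coordinates all have their models in the $p$-group case of \cite[Section 3]{DPT}, where the fixed points of the whole group are used. Lemma~\ref{lem:brace}(2), Lemma~\ref{lem:normal}(2) and the first half of the proof of Lemma~\ref{lem:A} follow the treatment of primitive solutions by Ced\'o, Jespers and Okni\'nski \cite[Theorem 3.1]{CJOprim}. Dividing by the square map in Section~\ref{sec:ret} is an instance of the isotopy method of Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio \cite{JPZ,JP2}. Everything we use from these papers is proved below.

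\section{Preliminaries}\label{sec:prelim}

A \emph{brace} \cite{RumpBr,CJO} is a set $G$ with an abelian group structure $+$ and a group structure $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. Both groups have neutral element $0$. The group $(G,\circ)$ acts on $(G,+)$ by the automorphisms $\lambda_a(b)=-a+a\circ b$. We write $\overline a$ for the inverse in $(G,\circ)$ and put
\[
{}^ab=a\circ b\circ\overline a,\qquad a*b=\lambda_a(b)-b .
\]
The expression $a*b$ is additive in $b$. The words \emph{act}, \emph{fix} and \emph{orbit} refer to $\lambda$, unless another action is named. The words \emph{subgroup}, \emph{normal}, \emph{central} and \emph{commute} refer to $\circ$, unless we say \emph{additive}.

A \emph{left ideal} is a $\lambda$-invariant additive subgroup. It is also a subgroup for $\circ$. If $G$ is finite, we write
\[
(G,+)=P\oplus Q,
\]
where $|P|$ is a power of $p$ and $|Q|$ is prime to $p$. Both summands are left ideals. Hence $P$ is a Sylow $p$-subgroup of $(G,\circ)$, and $G=P\circ Q$.

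\begin{lem}\label{lem:brace}
Let $G$ be a finite brace.
\begin{enumerate}
\item For all $g,b\in G$ we have
\begin{equation}\label{eq:conj}
\lambda_g(b)={}^gb+({}^gb)*g .
\end{equation}
In particular, $g*b=b*g$ if $g$ and $b$ commute, and $\lambda_g(b)={}^gb$ if ${}^gb$ fixes $g$.
\item Every normal $p$-subgroup $N$ of $G$ lies in $P$ and fixes $Q$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is \cite[Lemma 1.1]{DPT}. With $a={}^gb$, the equation $g\circ b=a\circ g$ reads $g+\lambda_g(b)=a+\lambda_a(g)$.

(2) A normal $p$-subgroup lies in every Sylow $p$-subgroup. For $a\in N$ and $q\in Q$, equation \eqref{eq:conj} gives $a*q=\lambda_q({}^{\overline q}a)-a\in P$. Since also $a*q\in Q$, we get $a*q=0$.
\end{proof}

We quote the following facts, in which $X$ is any cycle set.
\begin{enumerate}
\item[(F1)] The group $\G(X)$ is the multiplicative group of a brace. This brace is additively generated by the $\sigma_x^{-1}$, and $\lambda_g(\sigma_x^{-1})=\sigma_{g(x)}^{-1}$ for all $g\in\G(X)$ and $x\in X$. See \cite{CJO} and \cite[Lemma 2.1]{CJOprim}.
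\item[(F2)] The group $\G(X)$ is solvable \cite[Theorem 2.15]{ESS}.
\item[(F3)] (Galois) A solvable transitive group of degree $p$ is, after relabelling the points, a subgroup of $\AGL(1,p)$ \cite[Chapter II, \S3]{Huppert}. In particular, its Sylow $p$-subgroup is normal.
\end{enumerate}
We also use some textbook remarks without comment. The orbits of a normal subgroup of a transitive group form a system of blocks, so they have equal size. A transitive abelian group is regular and is its own centraliser in the symmetric group. A Sylow $p$-subgroup of a transitive group of $p$-power degree is transitive. Finally, a $p$-group acting by automorphisms on a non-trivial finite $p$-group fixes a non-trivial element, so it acts trivially on a group of order $p$.

By (F1), the classes of the relation $\sigma_x=\sigma_y$ are permuted by $\G(X)$. They therefore form a quotient cycle set, the \emph{retraction} $\Ret(X)$. If $X$ is indecomposable, then so is $\Ret(X)$, and all classes have the same size.

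\begin{lem}[{\cite[Theorem 2.13]{ESS}}]\label{lem:prime}
An indecomposable cycle set $X$ of size $p$ is isomorphic to $\Z_p$ with $x\cdot y=y+1$.
\end{lem}

\begin{proof}
By (F2) and (F3), the subgroup $P$ of $\G(X)$ is normal of order $p$. It fixes both $P$ and $Q$ pointwise, so $\sigma_{g(x)}=\sigma_x$ for $g\in P$ by (F1). As $P$ is transitive, all $\sigma_x$ are equal to one permutation, which must be a $p$-cycle.
\end{proof}

\section{Retractable cycle sets of size \texorpdfstring{$p^2$}{p2}}\label{sec:ret}

Define $\chi_0\colon\Z_p\to\Z_p$ by $\chi_0(0)=1$ and $\chi_0(b)=0$ for $b\neq0$. For $S\in\Z_p$ and a non-constant map $\Phi\colon\Z_p\to\Z_p$ with $\Phi(0)=0$, let $R(S,\Phi)$ be the set $\Z_p\times\Z_p$ with the operation
\[
(a,x)\cdot(b,y)=(b+1,\ y+\chi_0(b)S+\Phi(b-a)).
\]
Here and later, we use that a non-constant map on $\Z_p$ has no non-zero period.

\begin{thm}\label{thm:ret}
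A retractable indecomposable cycle set $X$ of size $p^2$ is isomorphic to $\Z_{p^2}$ with $x\cdot y=y+1$, or to some $R(S,\Phi)$. Conversely, these are indecomposable cycle sets, with retractions of size $1$ and $p$ respectively.
\end{thm}

\begin{proof}
The size of $\Ret(X)$ is $1$ or $p$. If it is $1$, all $\sigma_x$ are equal to one $p^2$-cycle, and we have the first alternative.

Otherwise, by Lemma~\ref{lem:prime}, we can label the classes as $X_a$, $a\in\Z_p$, in such a way that every $\sigma_x$ maps $X_b$ onto $X_{b+1}$. Write $\sigma_a$ for the common value of $\sigma_x$ on $x\in X_a$. Then \eqref{C} becomes
\begin{equation}\label{eq:level2}
\sigma_{b+1}\sigma_a=\sigma_{a+1}\sigma_b .
\end{equation}
The map $T=\Sq$ agrees with $\sigma_b$ on $X_b$. Evaluating \eqref{eq:level2} on $X_b$ thus gives $T\sigma_a=\sigma_{a+1}T$, which says that $T$ is an automorphism of $X$. Put $\tau_a=T^{-1}\sigma_a$. This permutation preserves every class, is the identity on $X_a$, and satisfies $T\tau_aT^{-1}=\tau_{a+1}$. Moreover $\sigma_{b+1}\sigma_a=T^2\tau_b\tau_a$, so \eqref{eq:level2} says that the $\tau_a$ commute.

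The $\tau_a$ are distinct, so they generate a non-trivial abelian normal subgroup $E$ of the transitive group $\langle E,T\rangle$. The orbits of $E$ are therefore the classes $X_b$. Label the points of $X_1$ as $(1,y)$, $y\in\Z_p$, so that $E$ induces the translations. Since $T^p$ preserves $X_1$ and centralises $E$, it induces a translation too. Define $S$ and $\Phi$ by
\begin{equation}\label{eq:SPhi}
T^p(1,y)=(1,y+S),\qquad \tau_{1-t}(1,y)=(1,y+\Phi(t)),
\end{equation}
and put $(b,y)=T^{b-1}(1,y)$ for $1\leq b\leq p$. Using $\tau_aT^{b-1}=T^{b-1}\tau_{a-b+1}$, we find
\[
T(b,y)=(b+1,y+\chi_0(b)S),\qquad \tau_a(b,y)=(b,y+\Phi(b-a)).
\]
Hence $\sigma_a=T\tau_a$ has the required form. We have $\Phi(0)=0$ because $\tau_1$ is trivial on $X_1$, and $\Phi$ is non-constant because the $\tau_a$ are distinct.

The converse is clear for $\Z_{p^2}$. In $R(S,\Phi)$, the last two displayed formulas define permutations with $\Sq=T$ and $\sigma_{(a,x)}=T\tau_a$. The $\tau_a$ are distinct, commute, and satisfy $T\tau_aT^{-1}=\tau_{a+1}$. This gives \eqref{eq:level2}, and hence \eqref{C}. Each $\sigma_{(a,x)}$ permutes the sets $\{b\}\times\Z_p$ cyclically, and $\tau_0^{-1}\tau_1$ is a non-trivial translation on one of them. So the permutation group is transitive.
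\end{proof}

\begin{pro}\label{pro:retiso}
The cycle sets $R(S,\Phi)$ and $R(S',\Phi')$ are isomorphic if and only if $S'=\beta S$ and $\Phi'=\beta\Phi$ for some $\beta\in\Z_p^*$.
\end{pro}

\begin{proof}
Given $\beta$, the map $(a,x)\mapsto(a,\beta x)$ is an isomorphism. Conversely, let $f$ be an isomorphism, and use primes for the maps belonging to $R(S',\Phi')$. Then $f$ permutes the classes $X_a=\{a\}\times\Z_p$, and $fT=T'f$. After composing $f$ with a power of the automorphism $T$, we may assume that it preserves $X_1$, and hence every $X_a$. Then $f\tau_a=\tau'_af$. Writing $f(1,y)=(1,h(y))$, we obtain from \eqref{eq:SPhi}
\[
h(y+S)=h(y)+S',\qquad h(y+\Phi(t))=h(y)+\Phi'(t).
\]
Some $\Phi(t)$ is non-zero, so the bijection $h$ is affine. Its slope is the required $\beta$.
\end{proof}

\section{Irretractable cycle sets of size \texorpdfstring{$p^2$}{p2}}\label{sec:irr}

In the first two subsections, $X$ is an indecomposable irretractable cycle set of size $p^2$, and $G=\G(X)=P\oplus Q$. We identify $x\in X$ with $\sigma_x^{-1}\in G$. By (F1), the set $X$ is then an orbit which generates $G$ additively, the action of $G$ on $X$ is faithful, and $x\cdot y=\lambda_x^{-1}(y)$.

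\subsection{Finding the blocks}

\begin{lem}\label{lem:normal}
Let $N$ be a normal $p$-subgroup of $G$.
\begin{enumerate}
\item No non-zero element of $N$ fixes $P$ pointwise. Consequently, no non-zero element of $N$ is both central in $P$ and fixed by $P$.
\item If $N$ is transitive on $X$, then $X\subseteq P+z$ for some $z\in Q$ which is fixed by $G$, and $P$ is normal in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $N$ fixes $Q$ pointwise, and the action of $G$ is faithful. This proves the first claim. If $d$ is central in $P$ and fixed by $P$, then $d*g=g*d=0$ for all $g\in P$, so $d$ fixes $P$ pointwise.

(2) The projection $G\to Q$ commutes with the action, and $N$ acts trivially on $Q$. Hence $X$ projects to a single element $z$. This element is fixed by $G$ and generates $Q$ additively, so $G$ fixes every $q\in Q$. By Lemma~\ref{lem:brace}(1), conjugation by $q$ equals $\lambda_q$, which preserves $P$. As $G=P\circ Q$, the subgroup $P$ is normal.
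\end{proof}

\begin{lem}\label{lem:A}
There is an abelian normal subgroup $A$ of $G$ which has index $p$ in $P$ and whose orbits on $X$ have size $p$.
\end{lem}

\begin{proof}
Let $N$ be a minimal normal subgroup of $G$. It is elementary abelian by (F2). Its orbits have size $p$ or $p^2$, so it is a $p$-group. Suppose that it is transitive. Then $P$ is normal by Lemma~\ref{lem:normal}(2), so $N\cap Z(P)$ is a non-trivial normal subgroup of $G$, and thus $N\leq Z(P)$. Since $N$ is its own centraliser, $P=N$ is abelian. But $P$ fixes a non-zero element of $P$, contrary to Lemma~\ref{lem:normal}(1).

So $N$ has $p$ orbits of size $p$. Let $A$ consist of those $g\in G$ which agree on each of these orbits with some element of $N$. This is an abelian normal $p$-subgroup with the same orbits as $N$. The Sylow $p$-subgroups of $\Sym_p$ have order $p$. Therefore $A$ is the kernel of the action of $P$ on the set of $N$-orbits, and this transitive action has an image of order $p$.
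\end{proof}

Fix such an $A$, call its orbits on $X$ the \emph{blocks}, and put
\[
W=\{w\in P\mid \lambda_a(w)=w\text{ for all }a\in A\}.
\]
Since $A$ is a normal $p$-subgroup, $W$ is a non-zero left ideal of $G$. The next two propositions are the core of the proof. Both rest on the identity $a*b=b*a$ for $a,b\in A$.

\begin{pro}\label{pro:W}
We have $A\cap W=0$. Hence $|W|=p$, and each element of $P$ is uniquely of the form $a\circ w=a+w$ with $a\in A$ and $w\in W$.
\end{pro}

\begin{proof}
Suppose that $D=A\cap W$ is non-zero. By the identity $a*b=b*a$, the group $D$ consists of the elements of $A$ which fix $A$ pointwise. Let $0\neq d\in D$. The fixed points of $d$ in $P$ form an additive subgroup which contains $A$, and which is proper by Lemma~\ref{lem:normal}(1). As $|A|=|P|/p$, this subgroup is $A$. So $A$ is an additive subgroup, and the fixed point set of $d$ in $G$ is $A+Q$.

Now $A$ is closed under both operations, so it is $A$-invariant. It acts trivially on the additive quotient $P/A$, which has order $p$, and on $Q$. Thus $a*g\in A$ for all $a\in A$ and $g\in G$, and \eqref{eq:conj} shows that $A$ is a left ideal of $G$.

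The proper left ideal $A+Q$ cannot meet $X$, because $X$ is an orbit that generates $G$ additively. So no non-zero element of $D$ fixes a point of $X$. In particular, $D$ acts freely on a block, and $|D|=p$.

The group $D$ is a left ideal, being the intersection of the left ideals $A$ and $W$. It is also normal, being the intersection of $A$ with the kernel of the action of $G$ on $A$. Having order $p$, it is therefore fixed pointwise by $P$ and central in $P$. This contradicts Lemma~\ref{lem:normal}(1).

The remaining claims follow from $W\neq0$ and $[P:A]=p$.
\end{proof}

\begin{pro}\label{pro:blocks}
The block containing $x\in X$ is $x+W$.
\end{pro}

\begin{proof}
The $p$-group $A$ fixes a non-zero element of the additive quotient $P/W$. By Proposition~\ref{pro:W}, this element is $c+W$ for some non-zero $c\in A$. Then
\[
c*a=a*c\in W\qquad\text{for all }a\in A .
\]
Moreover $c$ fixes $W$ and $Q$ pointwise. Since $G=A+W+Q$, it follows that $c*g\in W$ for all $g\in G$.

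Choose $x\in X$ moved by $c$. Then $\lambda_c(x)=x+w$ with $0\neq w\in W$, and $\lambda_c^k(x)=x+kw$ for all $k$. So the block of $x$ is $x+W$. As $G$ is transitive on $X$, permutes the blocks and preserves $W$, the same holds for every point.
\end{proof}

\begin{cor}\label{cor:z}
We have $X\subseteq P+z$ for some $z\in Q$ which is fixed by $G$.
\end{cor}

\begin{proof}
By (F2) and (F3), the actions on the set of blocks and on $W$ give a homomorphism $G\to\AGL(1,p)\times\Aut(W,+)$. An element of its kernel acts on each block $x+W$ as a translation, so the kernel is a $p$-group. The target has a normal Sylow $p$-subgroup, and hence so has $G$. Now apply Lemma~\ref{lem:normal}(2) with $N=P$.
\end{proof}

\subsection{Reading off the multiplication}

Call $(\alpha,\Phi)$ \emph{admissible} if $\alpha\in\Z_p^*$ and $\Phi\colon\Z_p\to\Z_p$ is a non-constant map with $\Phi(-t)=\Phi(t)$ and $\Phi(\alpha t)=\alpha\Phi(t)$ for all $t$. For such a pair, let $I(\alpha,\Phi)$ be the set $\Z_p\times\Z_p$ with the operation
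\begin{equation}\label{eq:irr}
(a,x)\cdot(b,y)=(\alpha b+\alpha x,\ \alpha y+\alpha\Phi(b-a)).
\end{equation}

\begin{thm}\label{thm:irr}
The cycle set $X$ is isomorphic to $I(\alpha,\Phi)$ for some admissible pair $(\alpha,\Phi)$. Conversely, every $I(\alpha,\Phi)$ is an indecomposable irretractable cycle set.
\end{thm}

\begin{proof}
Take $z$ as in Corollary~\ref{cor:z} and a generator $w$ of $W$. Both are fixed by $P$, the second because $|W|=p$. In particular, $w^{\circ k}=kw$. By Lemma~\ref{lem:brace}(1), the map $\lambda_z$ is conjugation by $z$ on $G$, and $\lambda_w$ is conjugation by $w$ on $P$. Define $\alpha\in\Z_p^*$ by $\lambda_z^{-1}(w)=\alpha w$, so that $\overline z\circ w\circ z=w^{\circ\alpha}$.

The element $z$ has multiplicative order prime to $p$ and acts on the set of blocks through $\AGL(1,p)$. It therefore preserves some block. By Propositions~\ref{pro:W} and~\ref{pro:blocks}, this block contains exactly one element $e=u+z$ with $u\in A$. Since $\lambda_z$ preserves $A+z$, it fixes $e$. Hence $z$ commutes with $u$.

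The group $P=A\circ W$ is transitive on $X$, so $w$ permutes the blocks cyclically. The elements of $X$ are thus uniquely of the form
\[
[a,x]=\lambda_w^{-a}(e)+xw\qquad(a,x\in\Z_p).
\]
As $u$ preserves each block and fixes $w$, there is a map $\Phi\colon\Z_p\to\Z_p$ for which the third of the following formulas holds. The first two are immediate from the choice of $\alpha$ and $e$.
\[
\lambda_w^{-1}[b,y]=[b+1,y],\qquad
\lambda_z^{-1}[b,y]=[\alpha b,\alpha y],\qquad
\lambda_u^{-1}[b,y]=[b,y+\Phi(b)].
\]
Because $P$ fixes $w$ and $z$, we can turn sums into products:
\[
[a,x]=\lambda_w^{-a}(u)+xw+z=w^{\circ(-a)}\circ u\circ w^{\circ(a+x)}\circ z .
\]
Therefore
\[
[a,x]\cdot[b,y]=\lambda_z^{-1}\lambda_w^{-a-x}\lambda_u^{-1}\lambda_w^{a}[b,y]
=[\alpha b+\alpha x,\ \alpha y+\alpha\Phi(b-a)],
\]
which is \eqref{eq:irr}. Since $z$ and $u$ commute, we have $\Phi(\alpha t)=\alpha\Phi(t)$.

Now consider any operation \eqref{eq:irr} with $\alpha\in\Z_p^*$ and $\Phi(\alpha t)=\alpha\Phi(t)$. The maps $\sigma_{(a,x)}$ and $\Sq$ are bijective, and
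\begin{multline*}
((a,x)\cdot(b,y))\cdot((a,x)\cdot(c,v))\\
=\alpha^2\bigl(c+x+y+\Phi(b-a),\ v+\Phi(c-a)+\Phi(c-b)\bigr).
\end{multline*}
So \eqref{C} holds if and only if $\Phi$ is even. The $\sigma_{(a,x)}$ are pairwise distinct if and only if $\Phi$ is non-constant. This shows that the pair obtained from $X$ is admissible, and that every $I(\alpha,\Phi)$ is an irretractable cycle set.

Finally, $\sigma_{(0,1)}\sigma_{(0,0)}^{-1}$ is the map $(b,y)\mapsto(b+\alpha,y)$, while $\sigma_{(1,0)}\sigma_{(0,0)}^{-1}$ is a non-trivial translation on at least one set $\{b\}\times\Z_p$. Hence $I(\alpha,\Phi)$ is indecomposable.
\end{proof}

\subsection{Isomorphisms}

\begin{pro}\label{pro:irriso}
The cycle sets $I(\alpha,\Phi)$ and $I(\alpha',\Phi')$ are isomorphic if and only if $\alpha=\alpha'$ and there is a $\beta\in\Z_p^*$ with $\Phi'(\beta t)=\beta\Phi(t)$ for all $t$.
\end{pro}

\begin{proof}
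Given $\beta$, the map $(a,x)\mapsto(\beta a,\beta x)$ is an isomorphism. We prove the converse. For $p=2$ there are two admissible pairs, distinguished by $\Phi(0)$. They give non-isomorphic cycle sets, because $\Sq(a,x)=(a+x,x+\Phi(0))$ has a fixed point exactly when $\Phi(0)=0$.

Let $p$ be odd. We have $x=x'$ if and only if $\sigma_{(a,x)}$ and $\sigma_{(a',x')}$ agree at some point. Indeed, agreement forces $x=x'$, and if $x=x'$ they agree at $((a+a')/2,0)$ because $\Phi$ is even. Next, $a=a'$ if and only if the images of every point under these two maps have equal second coordinates. Isomorphisms respect the first relation, and hence also the second. So an isomorphism has the form $(a,x)\mapsto(g(a),h(x))$, where
\begin{align*}
g(\alpha b+\alpha x)&=\alpha'\bigl(g(b)+h(x)\bigr),\\
h(\alpha y+\alpha\Phi(b-a))&=\alpha'\bigl(h(y)+\Phi'(g(b)-g(a))\bigr).
\end{align*}
The first equation implies $g(b+1)-g(b)=h(x+1)-h(x)$ for all $b$ and $x$. Thus $g$ and $h$ are affine with a common slope $\beta\neq0$, and comparing coefficients of $b$ gives $\alpha=\alpha'$. The second equation now reads
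\[
\alpha\bigl(\Phi'(\beta t)-\beta\Phi(t)\bigr)=(1-\alpha)h(0)\qquad(t\in\Z_p).
\]
The right-hand side is zero if $\alpha=1$. If $\alpha\neq1$, admissibility gives $\Phi(0)=\Phi'(0)=0$, and taking $t=0$ shows that it is zero again.
\end{proof}

\section{Summary}

Together, the preceding sections give the classification.

\begin{thm}[Dietzel, Properzi, Trappeniers]\label{thm:main}
Up to isomorphism, the indecomposable cycle sets of size $p^2$ are exactly the following.
\begin{enumerate}
\item The set $\Z_{p^2}$ with $x\cdot y=y+1$.
\item The set $\Z_p\times\Z_p$ with
\[
(a,x)\cdot(b,y)=(b+1,\ y+\chi_0(b)S+\Phi(b-a)),
\]
for $S\in\Z_p$ and a non-constant $\Phi\colon\Z_p\to\Z_p$ with $\Phi(0)=0$. Two pairs $(S,\Phi)$ and $(S',\Phi')$ give isomorphic cycle sets precisely when $(S',\Phi')=(\beta S,\beta\Phi)$ for some $\beta\in\Z_p^*$.
\item The set $\Z_p\times\Z_p$ with
\[
(a,x)\cdot(b,y)=(\alpha b+\alpha x,\ \alpha y+\alpha\Phi(b-a)),
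\]
for $\alpha\in\Z_p^*$ and a non-constant $\Phi\colon\Z_p\to\Z_p$ with $\Phi(-t)=\Phi(t)$ and $\Phi(\alpha t)=\alpha\Phi(t)$ for all $t$. Two pairs $(\alpha,\Phi)$ and $(\alpha',\Phi')$ give isomorphic cycle sets precisely when $\alpha=\alpha'$ and, for some $\beta\in\Z_p^*$, we have $\Phi'(t)=\beta^{-1}\Phi(\beta t)$ for all $t$.
\end{enumerate}
Cycle sets from different items are never isomorphic.
\end{thm}

\begin{proof}
The list is given by Theorems~\ref{thm:ret} and~\ref{thm:irr}. The isomorphism criteria are Propositions~\ref{pro:retiso} and~\ref{pro:irriso}, with $\beta$ replaced by $\beta^{-1}$ in the latter. The retractions in the three items have sizes $1$, $p$ and $p^2$.
\end{proof}

\begin{rem}\label{rem:misprint}
In \cite[Theorem 5.1(2)]{DPT}, the condition on $S$ is printed as $S=S'$. The correct condition is $S'=\beta S$, which is also the one given in \cite[Corollary 2.4]{DPT}. For example, if $p$ is odd, then $(a,x)\mapsto(a,-x)$ is an isomorphism from $R(1,\Phi)$ to $R(-1,-\Phi)$.
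\end{rem}

Substituting into $r(x,y)=(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x)$ gives the corresponding list of solutions.

\begin{cor}
With parameters and isomorphism criteria as in Theorem~\ref{thm:main}, the indecomposable solutions of size $p^2$ are:
\begin{enumerate}
\item $r(x,y)=(y-1,x+1)$ on $\Z_{p^2}$;
\item $r((a,x),(b,y))=\bigl((b',y'),\ (a+1,\,x+\chi_0(a)S+\Phi(a-b'))\bigr)$ on $\Z_p\times\Z_p$, where $b'=b-1$ and $y'=y-\chi_0(b')S-\Phi(b'-a)$;
\item $r((a,x),(b,y))=\bigl((b',y'),\ (\alpha a+\alpha y',\,\alpha x+\alpha\Phi(a-b'))\bigr)$ on $\Z_p\times\Z_p$, where $b'=\alpha^{-1}b-x$ and $y'=\alpha^{-1}y-\Phi(b'-a)$.
\end{enumerate}
\end{cor}

\begin{thebibliography}{99}

\bibitem{Baxter}
R.~J. Baxter.
Partition function of the eight-vertex lattice model.
\emph{Ann. Physics}, 70(1):193--228, 1972.

\bibitem{CT}
M.~Castelli and S.~Trappeniers.
Studying solutions of the Yang--Baxter equation through skew braces, with an application to indecomposable involutive solutions with abelian permutation group.
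arXiv:2303.00581, 2023.

\bibitem{CJO}
F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
Braces and the Yang--Baxter equation.
\emph{Comm. Math. Phys.}, 327(1):101--116, 2014.

\bibitem{CJOprim}
F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
Primitive set-theoretic solutions of the Yang--Baxter equation.
\emph{Commun. Contemp. Math.}, 24, 2022. Numbering as in arXiv:2003.01983.

\bibitem{CO}
F.~Ced\'o and J.~Okni\'nski.
Constructing finite simple solutions of the Yang--Baxter equation.
\emph{Adv. Math.}, 391:107968, 2021.

\bibitem{DPT}
C.~Dietzel, S.~Properzi, and S.~Trappeniers.
Indecomposable involutive set-theoretical solutions to the Yang--Baxter equation of size $p^2$.
arXiv:2403.18653, 2024. All references are to the preprint.

\bibitem{Drinfeld}
V.~G. Drinfeld.
On some unsolved problems in quantum group theory.
In \emph{Quantum Groups}, pages 1--8. Springer, 1992.

\bibitem{ESS}
P.~Etingof, T.~Schedler, and A.~Soloviev.
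Set-theoretical solutions to the quantum Yang--Baxter equation.
\emph{Duke Math. J.}, 100(2):169--209, 1999.

\bibitem{Huppert}
B.~Huppert.
\emph{Endliche Gruppen I}.
Springer, 1967.

\bibitem{JP}
P.~Jedli\v{c}ka and A.~Pilitowska.
Indecomposable involutive solutions of the Yang--Baxter equation of multipermutation level 2 with non-abelian permutation group.
\emph{J. Combin. Theory Ser. A}, 197:105753, 2023.

\bibitem{JP2}
P.~Jedli\v{c}ka and A.~Pilitowska.
Indecomposable non-degenerate 2-permutational solutions of the Yang--Baxter equation.
arXiv:2508.17981, 2025.

\bibitem{JPZ}
P.~Jedli\v{c}ka, A.~Pilitowska, and A.~Zamojska-Dzienio.
The construction of multipermutation solutions of the Yang--Baxter equation of level 2.
arXiv:1901.01471, 2019.

\bibitem{Lucchini}
A.~Lucchini.
On imprimitive groups with small degree.
\emph{Rend. Semin. Mat. Univ. Padova}, 86:131--142, 1991.

\bibitem{RumpDec}
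W.~Rump.
A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation.
\emph{Adv. Math.}, 193(1):40--55, 2005.

\bibitem{RumpBr}
W.~Rump.
Braces, radical rings, and the quantum Yang--Baxter equation.
\emph{J. Algebra}, 307(1):153--170, 2007.

\bibitem{Yang}
C.~N. Yang.
Some exact results for the many-body problem in one dimension with repulsive delta-function interaction.
\emph{Phys. Rev. Lett.}, 19:1312--1315, 1967.

\end{thebibliography}

\end{document}
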